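\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{cor}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[lemma]{Definition}
\newtheorem{rema}[lemma]{Remark}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\PS}{\mathfrak{PS}^{\mathrm{F}}}
\newcommand{\Qmax}{\mathfrak{Q}^{\mathrm{max}}}
\newcommand{\Der}{\operatorname{Der}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\h}{\hslash}

\begin{document}

\title[Rigidity of Quantizations on Algebraic Curves]{Rigidity of Quantizations on Algebraic Curves \\ in Positive Characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Y. Wakabayashi attached to each Frobenius-projective structure on a smooth curve $X$ in characteristic $p>2$ a Frobenius-constant quantization of the punctured cotangent bundle, and showed that this assignment is injective. We turn the injection into a bijection. The infinitesimal symmetries of an arbitrary quantization which come from $X$ have dimension at most three over $k(X)^p$. If the dimension is three, then the quantization is automatically Frobenius-constant, and it is equivariantly isomorphic, in exactly one way, to the quantization of exactly one Frobenius-projective structure. We also extend the construction to all projective connections, and prove that the result is Frobenius-constant precisely for the dormant ones. Finally, we show that in dimension at least two no quantization of the cotangent bundle is projectively invariant.
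\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

To single out one deformation quantization of a symplectic manifold, one usually has to choose an additional geometric structure. It is then natural to ask how much of that structure the quantization remembers, and which quantizations are obtained. A basic example is due to D. Ben-Zvi and I. Biswas \cite{BZBi}. The Moyal product on the plane is invariant under $\mathrm{SL}_2$. Hence a projective structure on a Riemann surface allows one to transplant it to the cotangent bundle with the zero section removed.

Now let $X$ be a smooth curve over an algebraically closed field $k$ of characteristic $p>2$, and let $Y$ be its punctured cotangent bundle, with one half of the Liouville symplectic form. The role of projective structures is played by the \emph{Frobenius-projective structures} of Y. Hoshi \cite{Hos}. These correspond to the \emph{dormant} projective connections, i.e., those with vanishing $p$-curvature. Write $\PS_X$ for the set of such structures. The main theorem of Y. Wakabayashi's paper \cite[Theorem 4.1]{Wak1} gives a canonical injection
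\[
\bigstar_X:\PS_X\hookrightarrow\{\text{Frobenius-constant quantizations on }Y\}.
\]
It does not say which quantizations arise, whether dormancy is needed, or whether there are other canonical constructions.

The aim of this paper is to answer these questions. For a quantization $*$ on $Y$, let $\fs(*)$ be the largest $k(X)^p$-vector space of rational vector fields on $X$ whose canonical lifts to $Y$ are derivations of $*$. Our main result (cf.\ Theorem \ref{main}) states that
\[
\dim_{k(X)^p}\fs(*)\le 3,
\]
and that $\bigstar_X$ induces a \emph{bijection}
\[
\PS_X\ \xrightarrow{\ \sim\ }\
\frac{\{\text{quantizations $*$ on $Y$ with }\dim\fs(*)=3\}}{\text{isomorphisms commuting with }\fs(*)}.
\]
Moreover, the isomorphisms in question are unique. The quantizations on the right are not assumed to be homogeneous, bidifferential or Frobenius-constant. The last property is a consequence of the theorem. In particular, the lower bound for the number of quantizations in \cite{Wak1} becomes an exact count (cf.\ Corollary \ref{count}).

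We complement the main theorem in three ways.
\begin{itemize}
\item The map $\bigstar_X$ extends to an injection defined on \emph{all} projective connections. The resulting quantization is Frobenius-constant if and only if the connection is dormant (cf.\ Proposition \ref{constr} and Theorem \ref{dormant}).
\item We describe the image of $\bigstar_X$ itself (cf.\ Proposition \ref{image}). We also show that all its members become isomorphic once the symmetries are forgotten (cf.\ Theorem \ref{forget}). So equivariance cannot be omitted from the bijection above.
\item Frobenius-projective structures yield a canonical quantization of punctured cotangent bundles only in dimension one. In that dimension $\bigstar$ is the only such construction, up to a unique equivariant isomorphism (cf.\ Theorem \ref{nogo} and Corollary \ref{canonical}).
\end{itemize}

Several of our tools come from characteristic zero. The product formula (\ref{RC}) is the Eholzer product \cite{CMZ} formed with the canonical Rankin--Cohen brackets of D. Zagier \cite{Zag} (cf.\ also \cite{CM}). Its relation with the Moyal product is known \cite{Ov,BTY}, and what we add is its behavior modulo $p$. The use of a Casimir operator in equivariant quantization goes back to C. Duval, P. Lecomte and V. Ovsienko \cite{DLO}. In characteristic zero, projectively invariant products on fiberwise polynomial functions exist in every dimension and form one-parameter families \cite{LO,Fox}, and uniqueness is known under homogeneity and parity conditions \cite{DEO}. R. Brylinski \cite{Br} observed that these products involve inverses of shifted Euler operators, which is consistent with our non-existence result. D. Fox \cite{Fox} proved that the gauge equivalence class of his products does not depend on the projective structure, and Theorem \ref{forget} is a counterpart of this fact. In positive characteristic, the general theory of Frobenius-constant quantizations \cite{BeKa,BV,BKTV} works up to ordinary isomorphism or Morita equivalence. By Theorem \ref{forget}, these relations do not distinguish Frobenius-projective structures.

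Here is the plan of the paper. The first section fixes notation. The second section introduces quantizations and their symmetries. In the third section, we relate dormant projective connections to Lie algebras of vector fields and quantize an arbitrary projective connection. The fourth section contains the main theorem and its proof. The last section deals with higher dimensions.

\section{Preliminaries}

We work over an algebraically closed field $k$ of odd characteristic $p$. The letter $X$ denotes a smooth connected curve over $k$, not necessarily proper, and $F$ denotes its function field.

\subsection{The punctured cotangent bundle}

Let $\pi:Y\to X$ be the cotangent bundle with the zero section removed, and put $K:=k(Y)$. A \emph{coordinate} is an \'etale morphism $u:U\to\mathbb{A}^1$ defined on a nonempty open subset of $X$. We write $\partial=d/du$ and $a'=\partial a$. If $\xi$ is the dual fiber coordinate, then $\pi^{-1}(U)=U\times\mathbb{G}_m$. As in \cite{Wak1}, we give $Y$ the symplectic form $\frac12 d\xi\wedge du$, with $\{\xi,u\}=2$. For computations we often pass to the \'etale double cover with fiber coordinate
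\[
\eta:=\sqrt{\xi}.
\]

The Euler vector field $E:=2\xi\partial_\xi=\eta\partial_\eta$ does not depend on $u$ and satisfies $E^p=E$. Thus $K=\bigoplus_{m\in\mathbb{F}_p}K_m$, where $E$ acts on $K_m$ by $m$. The projection onto $K_m$ is
\[
\Pi_m=1-(E-m)^{p-1},
\]
so it preserves $\cO_Y$. A vector field $v=a\partial\in\Der(F)$ has the canonical lift
\[
\hat v:=a\,\partial_u-a'\xi\,\partial_\xi .
\]
The map $v\mapsto\hat v$ is an $F^p$-linear homomorphism of Lie algebras.

\subsection{Differential equations}\label{ode}

The field of constants of $(F,\partial)$ is $F^p$, and $[F:F^p]=p$. Elements of $F$ are linearly independent over $F^p$ if and only if their Wronskian is nonzero. Consequently, the kernel of a monic differential operator of order $r$ has dimension at most $r$ over $F^p$. Every $r$-dimensional subspace of $F$ is the kernel of a unique such operator.

We also use Cartier's theorem \cite[Theorem 5.1]{Kat}: a vector bundle with connection on a smooth curve has local bases of horizontal sections if and only if its $p$-curvature vanishes.

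\section{Quantizations and their symmetries}

This section sets up the objects to be classified and recalls the Moyal product.

\subsection{Quantizations}\label{quant}

Let $V$ be a symplectic variety. A \textbf{quantization} on $V$ is a structure of sheaf of associative $k[[\h]]$-algebras on $\cO_V[[\h]]$, with unit $1$, whose product
\[
f*g=\sum_{j\ge0}\h^jC_j(f,g)\qquad(f,g\in\cO_V)
\]
satisfies $C_0(f,g)=fg$ and $C_1(f,g)-C_1(g,f)=\{f,g\}$. The $C_j$ are arbitrary $k$-bilinear morphisms of sheaves. They induce a product on $k(V)[[\h]]$, which determines $*$. We write $f^{*r}$ and $[f,g]_*$ for powers and commutators. Juxtaposition of functions means the commutative product. An \textbf{isomorphism} of quantizations is an isomorphism of sheaves of $k[[\h]]$-algebras which is the identity modulo $\h$.

Following \cite[\S2.1]{Wak1}, we call $*$ \textbf{Frobenius-constant} if its center is $\cO_V^p[[\h]]$. It suffices that $\cO_V^p$ be central. Indeed, the leading coefficient of a central element is Poisson central, hence lies in $\cO_V^p$, and one may subtract it and iterate. We call $*$ \textbf{strict} if all $C_j$ are $\cO_V^p$-bilinear. Strict quantizations are Frobenius-constant, and they pull back along \'etale morphisms.

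A \emph{Poisson derivation} is a $k$-linear derivation of both the commutative product and the bracket. Let $\Theta=\h^r\theta+O(\h^{r+1})$ be $k[[\h]]$-linear. Comparing leading terms in products and in commutators gives
\begin{equation}\label{leading}
\parbox{0.8\textwidth}{if $\Theta$ is a derivation of $*$, or if $r\ge1$ and $\mathrm{id}+\Theta$ is an automorphism of $*$, then $\theta$ is a Poisson derivation.}
\end{equation}

\subsection{Symmetries}

Vector fields act on $K[[\h]]$ coefficientwise.

\begin{defi}
The \textbf{symmetry algebra} of a quantization $*$ on $Y$ is
\[
\fs(*):=\{v\in\Der(F)\mid a\hat v\text{ is a derivation of }(K[[\h]],*)\text{ for all }a\in F^p\}.
\]
We call $*$ \textbf{maximally symmetric} if $\dim_{F^p}\fs(*)=3$. An isomorphism from $*$ to $*'$ is \textbf{equivariant} if $\fs(*)=\fs(*')$ and it commutes with $\hat v$ for all $v\in\fs(*)$. We write $\Qmax_X$ for the set of equivariant isomorphism classes of maximally symmetric quantizations on $Y$.
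\end{defi}

The space $\fs(*)$ is a Lie algebra over $F^p$. If $*$ is strict, it consists simply of those $v$ for which $\hat v$ is a derivation of $*$.

\subsection{The Moyal product}\label{moyalsec}

On the plane with $\{y,x\}=1$, the Moyal product is
\begin{equation}\label{moyal}
f*g=\sum_{i,r\ge0}\Bigl(\frac\h2\Bigr)^{i+r}\frac{(-1)^r}{i!\,r!}\,
\partial_y^i\partial_x^rf\cdot\partial_x^i\partial_y^rg .
\end{equation}
It is associative, and invariant under $\mathrm{SL}_2$ and its Lie algebra. The factorials can be absorbed in the divided powers $\partial_y^{[i]}$ and $\partial_y^{[r]}$. Hence the product is defined over $\mathbb{Z}[1/2]$, and in characteristic $p$ only the terms with $i,r<p$ survive. It therefore gives a strict quantization on every surface which is \'etale over the plane, with $C_j=0$ for $j>2p-2$. If $\ell$ is an $\cO^p$-linear combination of $x$ and $y$, then
\begin{equation}\label{linear}
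\ell*g=\ell g+\frac\h2\{\ell,g\},\qquad \ell^{*p}=\ell^p .
\end{equation}

\begin{lemma}\label{power}
Let $s,t$ be elements of an associative $\mathbb{F}_p$-algebra such that $t$ is invertible and $\kappa:=[t,s]$ is central. Then $(t^{-1}s)^p=t^{-p}s^p$.
\end{lemma}

\begin{proof}
Put $H:=ts$. The relation $tH=(H+\kappa)t$ gives
\[
t^ps^p=\prod_{j\in\mathbb{F}_p}(H+j\kappa),\qquad
(t^{-2}H)^p=t^{-2p}\prod_{j\in\mathbb{F}_p}(H+2j\kappa).
\]
The two products over $\mathbb{F}_p$ agree because $p$ is odd.
\end{proof}

\section{Projective connections and related objects}

We first show that large Lie algebras of vector fields come from dormant projective connections. We then attach a quantization to every projective connection.

\subsection{Frobenius-projective structures}

A \textbf{Frobenius-projective structure} on a smooth variety $S$ of dimension $n$ is a sheaf of locally defined \'etale maps to $\mathbb{P}^n$ which is a torsor under $\mathrm{PGL}_{n+1}(\cO_S^p)$.

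A \textbf{projective connection} $D$ on $X$ assigns to each coordinate $u$ a regular function $q$ on its domain, the \emph{potential}, in such a way that the operator $a\eta\mapsto(a''+qa)\eta^{-3}$ does not depend on $u$. Explicitly, if $du_1=\rho^2du$ \'etale locally, then
\begin{equation}\label{change}
\eta_1=\rho^{-1}\eta,\qquad q_1=\rho^{-3}(\partial^2+q)(\rho^{-1}).
\end{equation}
We call $D$ \textbf{dormant} if $a''+qa=0$ has two $F^p$-independent solutions in $F$. By Cartier's theorem, this means that the associated rank two connection has vanishing $p$-curvature. In that case ratios of solutions provide, near every point, coordinates with $q=0$. We call them \emph{projective coordinates}. They generate a Frobenius-projective structure, and this identifies the dormant projective connections with the elements of $\PS_X$ (cf.\ \cite[Proposition 3.11]{Hos} and \cite[\S3]{Wak1}).

\subsection{Lie algebras of vector fields}

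Let $D$ be a dormant projective connection on a nonempty open subset of $X$. The products of two solutions span the space
\[
\fs_D:=\{a\partial\mid a'''+4qa'+2q'a=0\}\subset\Der(F).
\]
Since $a\partial$ corresponds to the function $a\eta^2$, this space does not depend on the coordinate. In a projective coordinate it is the Lie algebra with $F^p$-basis $\partial,u\partial,u^2\partial$. By \S\ref{ode}, it determines $D$. The next lemma is a version of Lie's classical description of Lie algebras acting on a line.

\begin{lemma}\label{lie}
Let $\fs\subset\Der(F)$ be a Lie subalgebra over $F^p$ of dimension $d$.
\begin{enumerate}
\item[(i)] If $d\ge4$, then $\fs=\Der(F)$.
\item[(ii)] If $d=3$, then $\fs=\fs_D$ for a dormant projective connection $D$ on a nonempty open subset of $X$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Taylor expansion identifies $\Der(F)\otimes_{F^p}F$ with the Lie algebra of $F$-derivations of $F[z]/(z^p)$, by sending $a\partial$ to $\sum_{i<p}\frac{a^{(i)}}{i!}z^i\partial_z$. A basis of $\fs$ has nonzero Wronskian. So the orders of vanishing at $z=0$ of the nonzero elements of $\fs\otimes F$ are exactly $0,1,\dots,d-1$. If $4\le d<p$, then the identity $[z^2\partial_z,z^{d-1}\partial_z]=(d-3)z^d\partial_z$ produces an element of order $d$. Hence $d=p$.

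(ii) Identify $a\partial$ with $a$. Then $\fs$ is the kernel of an operator $P=\partial^3+\alpha\partial^2+\beta\partial+\gamma$. For $v,w\in\fs$, put
\[
A=vw'-v'w,\qquad B=vw''-v''w,\qquad C=v'w''-v''w'.
\]
We have $A'=B$, $B'=C-\alpha B-\beta A$ and $C'=-\alpha C+\gamma A$. Since $A=[v,w]\in\fs$,
\[
0=PA=(2\gamma-\beta')A-\alpha'B-\alpha C .
\]
As $v,w$ run through the pairs in a basis of $\fs$, the vectors $(A,B,C)$ consist of the $2\times2$ minors of an invertible matrix, so they span $F^3$. Thus $\alpha=0$ and $2\gamma=\beta'$. In other words, $P=\partial^3+4q\partial+2q'$ with $q=\beta/4$.

This operator is the symmetric square of $\partial^2+q$, and it has three independent solutions. So the $p$-curvature $\psi$ of the rank two connection acts by zero on the symmetric square. It sends $e^2$ to $2e\cdot\psi(e)$ for each vector $e$, whence $\psi=0$.
\end{proof}

\subsection{The quantization of a projective connection}

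Let $D$ be any projective connection on $X$, with potential $q$ in a coordinate $u$. For a function $a\eta^m$ with $a\in\cO_X$ and $m\in\mathbb{Z}$, define
\begin{equation}\label{rec}
a_0:=a,\qquad a_1:=a',\qquad a_{r+1}:=a_r'+r(m-r+1)\,q\,a_{r-1}.
\end{equation}
Define $b_i$ in the same way for $b\eta^l$, and put
\begin{equation}\label{RC}
a\eta^m*_Db\eta^l:=\sum_{i,r\ge0}\Bigl(\frac\h2\Bigr)^{i+r}(-1)^r
\binom{m-r}{i}\binom{l-i}{r}\,a_rb_i\,\eta^{m+l-2i-2r}.
\end{equation}
The coefficients $C_j^D$ of this product satisfy $C_j^D(g,f)=(-1)^jC_j^D(f,g)$ and $C_1^D=\frac12\{-,-\}$. For $a=1$ we have $a_1=0$ and $a_2=mq$. Therefore
\begin{equation}\label{C2}
C_2^D(\eta^m,\eta^l)=\frac{ml(m+l-2)}{8}\,q\,\eta^{m+l-4}.
\end{equation}

\begin{prop}\label{constr}
Formula (\ref{RC}), for even $m$ and $l$, defines a quantization $*_D$ on $Y$. It is compatible with \'etale pull-back, and the map $D\mapsto *_D$ is injective. If $q=0$, then (\ref{RC}) is the Moyal product in the coordinates $x=u\eta$, $y=\eta$.
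\end{prop}

\begin{proof}
The map $a\eta^m\mapsto a_r\eta^m$ is a differential operator, since $m$ enters (\ref{rec}) polynomially. Multiplication of $a\eta^m$ by $\binom{m-r}{i}$ is the operator $\eta^{i+r}\partial_\eta^{[i]}\eta^{-r}$. So each $C_j^D$ is a bidifferential operator and extends uniquely to the structure sheaf.

Fix the exponents and the power of $\h$. Associativity and invariance under (\ref{change}) are then polynomial identities over $\mathbb{Z}[1/2]$ in $\rho^{-1}$ and finitely many derivatives of $q$, $\rho$ and the coefficient functions. Holomorphic functions have arbitrary jets, so it suffices to prove these identities on a complex disc.

There, choose solutions $s_1,s_2$ of $a''+qa=0$ with $s_2s_1'-s_1s_2'=1$. Put $x=s_1\eta$ and $y=s_2\eta$. Up to $\mathrm{SL}_2(\mathbb{C})$, these functions do not depend on $u$. It is therefore enough to identify (\ref{RC}) with (\ref{moyal}).

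Let $\nabla$ be the flat connection for which $x,y$ are affine coordinates, and let $B:=\eta^{-2}\partial_u$. Then
\[
E=x\partial_x+y\partial_y,\qquad \{f,g\}=Ef\cdot Bg-Bf\cdot Eg,\qquad\nabla_BB=-q\eta^{-4}E .
\]
The last equality holds because $B^2$ multiplies both $x$ and $y$ by $-q\eta^{-4}$. For $f=a\eta^m$, let $f_{i,r}$ be the symmetric tensor $\nabla^{i+r}f$ evaluated on $i$ copies of $E$ and $r$ copies of $B$. Euler's identity and the Leibniz rule give
\[
f_{i,r}=i!\binom{m-r}{i}f_{0,r},\qquad Bf_{0,r}=f_{0,r+1}-rq\eta^{-4}f_{1,r-1}.
\]
By induction, $f_{0,r}=a_r\eta^{m-2r}$. The coefficient of $\h^j$ in (\ref{moyal}) is a contraction of $\nabla^jf\otimes\nabla^jg$ with copies of the Poisson tensor. It may thus be computed in the frame $(E,B)$ instead of $(\partial_y,\partial_x)$, and this gives (\ref{RC}).

For $q=0$, take $s_1=u$ and $s_2=1$. The two products then agree on $\mathbb{Z}[1/2][u,\eta^{\pm1}]$, hence over $k$ and on \'etale covers. Finally, (\ref{C2}) gives $C_2^D(\xi,\xi)=q$, which proves injectivity.
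\end{proof}

\begin{rema}
Let $D$ be the dormant connection of $\cS\in\PS_X$. By the proposition, $*_D$ is glued from pull-backs of the Weyl algebra along the charts of $\cS$. Thus
\[
*_D=\bigstar_X(\cS).
\]
In \cite[\S2.4]{Wak1}, the Weyl algebra is written in the normal ordering. To regard the glued sheaf as a product on $\cO_Y[[\h]]$, one needs the $\mathrm{SL}_2$-invariant ordering (\ref{moyal}), and we understand $\bigstar_X$ in this way. Allowing odd $m,l$ in (\ref{RC}) gives the lift to the punctured total space of a theta characteristic.
\end{rema}

\begin{thm}\label{dormant}
For a projective connection $D$ on $X$, the following are equivalent:
\begin{enumerate}
\item[(a)] $D$ is dormant;
\item[(b)] $*_D$ is strict;
\item[(c)] $*_D$ is Frobenius-constant;
\item[(d)] $C_j^D=0$ for all $j>2p-2$.
\end{enumerate}
\end{thm}

\begin{proof}
By \S\ref{moyalsec}, (a) implies the other conditions. Also, (b) implies (c). Assume that $D$ is not dormant. We show that (c) and (d) fail.

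Define $\Psi$ on $F[\xi^{\pm1}]$ by $\Psi(b\eta^l):=b_p\eta^l$. The coefficient in (\ref{rec}) is $p$-periodic in $r$ and vanishes at $r=p$, so $\Psi^2(b\eta^l)=b_{2p}\eta^l$. For the function $\xi^p=\eta^{2p}$, we have $a_r=0$ for all $r\ge1$. Hence (\ref{RC}) gives
\[
[\xi^p,g]_{*_D}=2\h^p\,\Psi(g),\qquad C^D_{2p}(\xi^p,g)=\tfrac14\xi^{-p}\,\Psi^2(g).
\]

Take $l=p+1$. Then $b_2=b''+qb$ and $b_3=b_2'$. By (\ref{rec}), it follows that $b_p=Q(b''+qb)$ for a monic operator $Q$ of order $p-2$. The kernel of $Q$ has dimension at most $p-2$. The image of $\partial^2+q$ has dimension at least $p-1$, as $D$ is not dormant. Thus $\Psi\neq0$, and (c) fails.

By (\ref{leading}), $\Psi$ is a derivation. The identity $\Psi^2(g^2)=2g\Psi^2(g)+2\Psi(g)^2$ then shows that $\Psi^2\ne0$. So (d) fails.
\end{proof}

\section{The main theorem}

We now prove that symmetry alone characterizes the quantizations $\bigstar_X(\cS)$.

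\subsection{Statement of the main theorem}

\begin{thm}\label{main}
Let $X$ be a smooth connected curve over $k$.
\begin{enumerate}
\item[(i)] Every quantization $*$ on $Y$ satisfies $\dim_{F^p}\fs(*)\le3$.
\item[(ii)] Suppose that equality holds. Then $*$ is Frobenius-constant, and there is exactly one pair $(\cS,T)$ consisting of a Frobenius-projective structure $\cS$ on $X$ and an equivariant isomorphism $T$ from $\bigstar_X(\cS)$ to $*$.
\item[(iii)] Each $\bigstar_X(\cS)$ is maximally symmetric, and $\bigstar_X$ induces a bijection
\[
\PS_X\xrightarrow{\ \sim\ }\Qmax_X .
\]
\end{enumerate}
\end{thm}

For $p>2(g-1)$, the number of dormant projective connections on a general proper curve of genus $g\ge2$ is the right-hand side of the formula below \cite[Theorem A and \S3]{Wak2}. We obtain:

\begin{cor}\label{count}
If $X$ is a general proper curve of genus $g\ge2$ and $p>2(g-1)$, then
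\[
\#\,\Qmax_X=\frac{p^{g-1}}{2^{2g-1}}\sum_{j=1}^{p-1}\frac{1}{\sin^{2g-2}(\pi j/p)}.
\]
\end{cor}

The proof of the theorem has three steps. In the first two, we fix a quantization $*$ on $Y$ and a dormant projective connection $D$ on a nonempty open subset $U\subset X$ such that
\begin{equation}\label{hyp}
\fs_D\subset\fs(*).
\end{equation}
The third step shows that $D$ is unique and has no poles on $X$.

\subsection{Step I: The center}

Let $u$ be a projective coordinate for $D$ on an affine open subset $U_0\subset U$. On $\pi^{-1}(U_0)$, put
\[
t:=\xi^{(p+1)/2},\qquad s:=ut,\qquad\delta:=\xi^p .
\]
Thus $s=\eta^px$ and $t=\eta^py$. We have
\[
\{t,s\}=\delta,\qquad t^p=\delta^{(p+1)/2},\qquad s^p=u^pt^p .
\]
As $\delta$ is a unit, $s,t$ are \'etale coordinates. In particular, the monomials $s^it^j$ with $0\le i,j<p$ form a basis of $\cO_Y$ over $\cZ:=\cO_Y^p$. The lifts of $\partial$, $2u\partial$ and $-u^2\partial$ are
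\[
e_-=t\,\partial_s,\qquad e_0=s\,\partial_s-t\,\partial_t,\qquad e_+=s\,\partial_t ,
\]
and $E=s\partial_s+t\partial_t$. The three lifts have the same expressions in $x,y$. So \S\ref{moyalsec} shows that
\begin{equation}\label{sym}
\fs_D\subset\fs(*_D).
\end{equation}

\begin{lemma}\label{inv}
\begin{enumerate}
\item[(i)] If $g\in K$ satisfies $e_-g=0$ and $e_0g=-mg$ with $m\in\mathbb{Z}$, then $g\in K^pt^m$.
\item[(ii)] A Poisson derivation $\theta$ of $K$ which commutes with $e_-,e_0,e_+$ is zero.
\item[(iii)] The quantization $*$ is Frobenius-constant.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The function $gt^{-m}$ is killed by $\partial_s$ and $\partial_t$.

(ii) By (i), $\theta(t)=zt$ with $z\in K^p$. Applying $e_+$ gives $\theta(s)=zs$. Then $0=\theta(\delta)=\theta\{t,s\}=2z\delta$. Hence $z=0$ and $\theta=0$.

(iii) Let $z\in K^p$. By (\ref{hyp}), the derivation $[z,-]_*$ commutes with $e_-,e_0,e_+$. By (\ref{leading}) and (ii), it has no nonzero leading coefficient. So $z$ is central.
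\end{proof}

In particular, $\cZ[[\h]]$ is a commutative algebra under $*$. We denote it by $\cZ_*$. Its product need not be the ordinary one.

\subsection{Step II: The equivariant isomorphism}

\begin{prop}\label{rigid}
Under the assumption (\ref{hyp}), there is a unique isomorphism $T$ from $*_D$ to $*$ over $\pi^{-1}(U)$ which commutes with $\hat v$ for all $v\in\fs_D$.
\end{prop}

\begin{proof}
Uniqueness holds already on $K[[\h]]$, by (\ref{leading}) and Lemma \ref{inv}\,(ii). So it suffices to construct $T$ over $\pi^{-1}(U_0)$.

For the product $*_D$, the ordered monomials in $s,t$ with exponents less than $p$ form a basis over $\cZ[[\h]]$, as one sees modulo $\h$. By (\ref{linear}), $*_D$ is therefore the $\cZ[[\h]]$-algebra with generators $s,t$ and defining relations
\begin{equation}\label{pres}
[t,s]_{*_D}=\h\delta,\qquad t^{*_Dp}=\delta^{(p+1)/2},\qquad s^{*_Dp}=u^p\delta^{(p+1)/2}.
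\end{equation}
We shall find the same relations for $*$.

\smallskip
\emph{Constants from $X$.} Let $a\in F^p$, and let $g\in K[[\h]]$ be killed by $e_-$. Both $e_-$ and $ae_-$ are derivations of $*$. They send $u*g$ to $g$ and to $a*g$ respectively. Hence $a*g=ag$. Taking $g=t$ and applying $e_+$, we obtain
\begin{equation}\label{const}
a*z=az\quad(z\in K^p[[\h]]),\qquad a*t=at,\qquad a*s=as .
\end{equation}
In particular, $\cZ_*$ is an algebra over $\cO_X^p$.

\smallskip
\emph{The commutator.} The elements $[t,s]_*$ and $t^{*p}$ are killed by $e_-$ and $e_0$. So they lie in $\cZ_*$, by Lemma \ref{inv}\,(i). Write
\[
[t,s]_*=\h c,\qquad c\equiv\delta\pmod\h .
\]

\smallskip
\emph{The $p$-th powers.} Since $t$ is a unit, it is invertible for $*$. Put $\tilde u:=t^{*(-1)}*s$. The Leibniz rule gives
\[
e_-\tilde u=1,\qquad e_0\tilde u=2\tilde u,\qquad e_+\tilde u=-\tilde u^{*2}.
\]
The function $u$ satisfies the same equations for the commutative product. Iterating the third equation and using $(p-1)!=-1$, we get
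\[
e_+^{p-1}\tilde u=-\tilde u^{*p},\qquad e_+^{p-1}u=-u^p .
\]
By the first two equations and Lemma \ref{inv}\,(i), every coefficient of $\tilde u-u$ lies in $K^pt^{-2}$. But
\[
e_+^{p-1}(t^{-2})=(-2)(-3)\cdots(-p)\,s^{p-1}t^{-p-1}=0 .
\]
Hence $\tilde u^{*p}=u^p$. Lemma \ref{power} now yields
\begin{equation}\label{sp}
s^{*p}=u^p*t^{*p}.
\end{equation}

\smallskip
\emph{Normalization.} In $\cZ_*$, put
\[
\phi:=t^{*p}*c^{*(-(p+1)/2)},\qquad \tilde\delta:=\phi^{*2}*c .
\]
Modulo $\h$, we have $\phi\equiv1$ and $\tilde\delta\equiv\delta$. Let $\tilde s:=\phi*s$ and $\tilde t:=\phi*t$. By the choice of $\phi$ and by (\ref{sp}),
\begin{equation}\label{pres2}
[\tilde t,\tilde s]_*=\h\tilde\delta,\qquad \tilde t^{*p}=\tilde\delta^{*(p+1)/2},\qquad\tilde s^{*p}=u^p*\tilde\delta^{*(p+1)/2}.
\end{equation}

The ring of sections of $\cZ$ on $\pi^{-1}(U_0)$ is $\cO_X(U_0)^p[\delta^{\pm1}]$. By (\ref{const}), there is a ring homomorphism $\sigma$ from it to the sections of $\cZ_*$ which fixes $\cO_X(U_0)^p$ and sends $\delta$ to $\tilde\delta$. It is the identity modulo $\h$. A section of $\cZ_*$ which is a unit modulo $\h$ is a unit. So $\sigma$ extends to a homomorphism of sheaves of $k[[\h]]$-algebras $\cZ[[\h]]\to\cZ_*$.

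Comparing (\ref{pres}) with (\ref{pres2}), we can extend $\sigma$ to a homomorphism $T$ from $*_D$ to $*$ with $T(s)=\tilde s$ and $T(t)=\tilde t$. It is the identity modulo $\h$, hence an isomorphism.

\smallskip
\emph{Equivariance.} Let $a\in F^p$ and $e\in\{e_-,e_0,e_+\}$. By (\ref{hyp}) and (\ref{sym}), both $T\circ(ae)$ and $(ae)\circ T$ are derivations along $T$. Both vanish on $K^p[[\h]]$. For $\ell\in\{s,t\}$, we have $e\ell\in\{0,\pm s,\pm t\}$, and (\ref{const}) gives
\[
T(a\,e\ell)=a*\phi*e\ell=\phi*(a\,e\ell)=(ae)(T\ell).
\]
So the two derivations agree.
\end{proof}

\subsection{Step III: Recovering the projective connection}

\begin{prop}\label{recover}
Assume (\ref{hyp}). Let $u$ be any coordinate on $X$, and let $q\in F$ be the potential of $D$ in this coordinate. If $p=3$, then $q=0$. If $p\ge5$, then
\begin{equation}\label{qformula}
q=-2\,\xi^{3-p}\;\Pi_{-6}\,C_2\bigl(\xi^{(p-1)/2},\xi^{(p-1)/2}\bigr),
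\end{equation}
where $C_2$ is the coefficient of $\h^2$ in $*$. In particular, $D$ is determined by $*$ and extends to a projective connection on all of $X$.
\end{prop}

\begin{proof}
If $p=3$, then $\fs_D=\Der(F)$ by dimension. So $a=1$ and $a=u$ solve $a'''+4qa'+2q'a=0$, which forces $q=0$.

Let $p\ge5$. The isomorphism $T$ of Proposition \ref{rigid} commutes with the Casimir operator
\[
e_0^2+2(e_-e_++e_+e_-)=E(E+2).
\]
This operator acts on $K_m$ by $(m+1)^2-1$. Hence
\[
T^{\pm1}\bigl(K_m[[\h]]\bigr)\subset(K_m+K_{-2-m})[[\h]].
\]
Put $g:=\eta^{p-1}\in K_{-1}$. Then $G:=T^{-1}g$ lies in $K_{-1}[[\h]]$. Since $C_1^D$ is alternating,
\[
g*g=T(G*_DG)\equiv T(G^2)+\h^2C_2^D(g,g)\pmod{\h^3}.
\]
The series $T(G^2)$ has coefficients in $K_{-2}+K_0$. It is killed by $\Pi_{-6}$, because $p\ge5$. On the other hand, (\ref{C2}) gives $C_2^D(g,g)=-\frac12q\,\xi^{p-3}\in K_{-6}$. This proves (\ref{qformula}). The right-hand side of (\ref{qformula}) is regular over the whole domain of $u$.
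\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
(i) Suppose that $\dim\fs(*)\ge4$. Then $p\ge5$, and $\fs(*)=\Der(F)$ by Lemma \ref{lie}\,(i). So (\ref{hyp}) holds for every dormant $D$. The potentials $0$ and $-2u^{-2}$ are both dormant, with solutions $1,u$ and $u^2,u^{-1}$ respectively. This contradicts Proposition \ref{recover}.

By (i) and (\ref{sym}), we have $\fs(*_D)=\fs_D$ for every dormant $D$.

(ii) By Lemma \ref{lie}\,(ii), $\fs(*)=\fs_D$ for a dormant $D$ on a nonempty open subset. By Proposition \ref{recover}, $D$ is unique and extends to $X$. Now apply Lemma \ref{inv}\,(iii), and Proposition \ref{rigid} with $U=X$.

(iii) This follows from (ii) and the equality $\fs(*_D)=\fs_D$.
\end{proof}

\subsection{The image of the construction}

Each class in $\Qmax_X$ contains more than one product. For instance, transport $*_D$ by the operator $1+\h E$, which fixes $1$ and commutes with all lifts. By the uniqueness in Theorem \ref{main}, the result differs from $*_D$. The distinguished representatives are recognized as follows.

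\begin{prop}\label{image}
A quantization $*$ on $Y$ lies in the image of $\bigstar_X$ if and only if it is strict and there are two $F^p$-independent elements $\ell_1,\ell_2\in F\cdot\xi^{(p+1)/2}$ such that
\[
\ell_i*g=\ell_ig+\frac\h2\{\ell_i,g\}\qquad\text{for all }g\in K .
\]
\end{prop}

\begin{proof}
For necessity, take $s$ and $t$. Conversely, write $\ell_i=a_i\eta^{p+1}$ and put
\[
w:=\{\ell_1,\ell_2\}=(a_1a_2'-a_1'a_2)\,\xi^p\ne0 .
\]
The commutator of the left multiplications by $\ell_1$ and $\ell_2$ gives $w*g=wg+\frac\h4\{w,g\}$. Hence
\[
\{w,\ell_i\}=C_1(w,\ell_i)-C_1(\ell_i,w)=\tfrac34\{w,\ell_i\}.
\]
Thus $\{w,\ell_i\}=0$, and $w\in K^p$ because $d\ell_1\wedge d\ell_2\ne0$. So $a_1,a_2$ have constant Wronskian, and they solve an equation $a''+qa=0$ with $q\in F$.

Let $D$ be the resulting dormant connection on an open subset. The products $*$ and $*_D$ are $K^p$-bilinear. By (\ref{linear}), they have the same left multiplications by the generators $\ell_1,\ell_2$. Hence they coincide. In every coordinate the potential of $D$ is $C_2(\xi,\xi)$, so $D$ extends to $X$.
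\end{proof}

\subsection{Forgetting the symmetries}

Let $\mathcal{R}$ be the sheaf of $k[\h]$-algebras on $X$ generated by $\cO_X$ and by symbols $L_v$, additive in $v\in\cT_X$, subject to
\[
[L_v,a]=2\h\,v(a),\qquad L_{av}=aL_v+\tfrac32\h\,v(a).
\]
This is the Rees algebra of the twisted crystalline differential operators on $\Omega_X^{\otimes3/4}$, and $\mathcal{R}/\h$ is the symmetric algebra of $\cT_X$. Ore localization turns each $\mathcal{R}/\h^r$ into a sheaf on the cotangent bundle. Let $\mathcal{M}$ be the restriction to $Y$ of the inverse limit of these sheaves. The next result globalizes the classical description of the even part of the Weyl algebra by twisted differential operators on $\mathbb{P}^1$.

\begin{thm}\label{forget}
For every $\cS\in\PS_X$, there is an isomorphism of sheaves of $k[[\h]]$-algebras from $\mathcal{M}$ to $\bigstar_X(\cS)$ which is the identity modulo $\h$. In particular, all quantizations in the image of $\bigstar_X$ are isomorphic.
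\end{thm}

\begin{proof}
Write $*$ for $\bigstar_X(\cS)$. Let $u$ be a projective coordinate, and put $x=u\eta$, $y=\eta$ and
\[
\tilde u:=y^{-1}*x=u-\tfrac\h2\xi^{-1}.
\]
By Lemma \ref{power}, $\tilde u^{*p}=u^p$. So $u\mapsto\tilde u$ defines, on the domain of $u$, a homomorphism of $\cO_X^p$-algebras $\iota:\cO_X\to\pi_*(\cO_Y[[\h]],*)$. We have
\[
\xi=y*y,\qquad[y,\tilde u]_*=\h y^{-1},\qquad[\xi,\iota(a)]_*=2\h\,\iota(a').
\]
Hence $\iota$ extends to $\mathcal{R}$ by
\begin{equation}\label{iota}
L_{a\partial}\longmapsto\iota(a)*\xi+\tfrac32\h\,\iota(a').
\end{equation}

We check that this homomorphism does not depend on $u$. \'Etale locally, another projective coordinate $u_1=x_1/y_1$ is given by $x_1=\alpha x+\beta y$ and $y_1=\gamma x+\epsilon y$, with a matrix in $\mathrm{SL}_2(\cO_X^p)$. Put $g:=\gamma u+\epsilon$, so that $d/du_1=g^2\partial$. Then $y_1=y*\iota(g)$ and $x_1=y*\iota(\alpha u+\beta)$. It follows that $y_1^{-1}*x_1=\iota(u_1)$, so $\iota$ is unchanged on $\cO_X$. Moreover,
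\[
\xi_1=y*\iota(g)*y*\iota(g)=\iota(g^2)*\xi+3\h\,\iota(gg').
\]
This is the image of $L_{g^2\partial}$ under (\ref{iota}), as required.

We obtain a global homomorphism from $\mathcal{R}$. A section is invertible for $*$ as soon as it is invertible modulo $\h$. So the homomorphism extends to the Ore localizations, and thus to $\mathcal{M}$. It is the identity modulo $\h$, and both sides are $\h$-adically complete and torsion free. Hence it is an isomorphism.
\end{proof}

\section{Non-existence in higher dimensions}

The higher-dimensional construction of \cite[\S5]{Wak1} requires a reduction to the symplectic group, and it quantizes a punctured line bundle. We show that the direct generalization of $\bigstar$ to cotangent bundles is impossible.

\subsection{Projectively invariant quantizations}

Let $S$ be a smooth variety of dimension $n$, with \'etale coordinates $u_1,\dots,u_n$ on an open subset. Let $\xi_1,\dots,\xi_n$ be the dual coordinates, with $\{\xi_i,u_j\}=2\delta_{ij}$. In this section, $K$ denotes the function field of the cotangent bundle of $S$. Put
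\[
\mathcal{E}:=\sum_j\xi_j\partial_{\xi_j},\qquad \dv:=\sum_j\partial_{u_j}\partial_{\xi_j},\qquad w:=\sum_ju_j\xi_j .
\]
The Lie algebra of $\mathrm{PGL}_{n+1}$ acts through the lifted vector fields
\begin{gather*}
P_i=\partial_{u_i},\qquad G_{ij}=u_i\partial_{u_j}-\xi_j\partial_{\xi_i},\\
N_i=u_i\sum_ju_j\partial_{u_j}-w\,\partial_{\xi_i}-u_i\mathcal{E}.
\end{gather*}
Expanding the Casimir operator gives
\begin{equation}\label{cas}
\Delta:=\frac12\Bigl(\sum_{i,j}G_{ij}G_{ji}+\bigl(\sum_iG_{ii}\bigr)^2-\sum_i(P_iN_i+N_iP_i)\Bigr)=\mathcal{E}(\mathcal{E}+n).
\end{equation}
Since $\mathcal{E}^p=\mathcal{E}$, we have $\Delta^p=\Delta$.

\begin{thm}\label{nogo}
If $n\ge2$, then no quantization on a nonempty open subset of the cotangent bundle of $S$ admits all the $P_i$, $G_{ij}$ and $N_i$ as derivations.
\end{thm}

\begin{proof}
Suppose that $*$ is such a quantization. We work in $K[[\h]]$. Let $i\ne j$. If $g$ is killed by all $P_l$ and by $G_{ij}$, then $\partial_{\xi_i}g=0$, so $G_{ii}g=0$. Therefore
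\begin{equation}\label{van}
\parbox{0.8\textwidth}{if $g$ is killed by all $P_l$ and by $G_{ij}$, and $G_{ii}g=ag$ with $a\in\mathbb{F}_p^\times$, then $g=0$.}
\end{equation}

\smallskip
\emph{The center.} Let $\theta$ be a Poisson derivation commuting with all $P_l$ and $G_{ij}$. By (\ref{van}), $\theta(u_i)=0$ for all $i$. So $\theta(\xi_i)$ Poisson commutes with all $u_l$. It is also killed by all $P_l$, and hence lies in $K^p$. But $G_{ii}$ multiplies it by $-1$, so it is zero. Thus $\theta=0$. As in Lemma \ref{inv}\,(iii), it follows that $R:=(K^p[[\h]],*)$ is the center. It is a discrete valuation ring with uniformizer $\h$ and residue field $K^p$.

\smallskip
\emph{The Weyl relations.} For $i\ne j$, (\ref{van}) shows that the following elements vanish:
\begin{gather*}
[u_i,u_j]_*,\qquad[\xi_i,\xi_j]_*,\qquad u_i*u_i-u_i^2,\\
u_i*\xi_j-u_i\xi_j,\qquad\xi_j*u_i-u_i\xi_j .
\end{gather*}
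Applying $G_{ji}$ to the last three, we find for all $i,j$ that
\[
u_i*u_j=u_iu_j,\qquad u_i*\xi_j=u_i\xi_j+\gamma\delta_{ij},\qquad[\xi_j,u_i]_*=\tau\delta_{ij},
\]
where $\gamma,\tau$ do not depend on the indices. They are killed by all $P_l$ and $G_{ll}$, so they lie in $R$. Also, $\tau\equiv2\h\pmod{\h^2}$.

\smallskip
\emph{Normal ordering.} Regard $R[u,\xi]$ as an abstract polynomial ring. Let $\mathcal{N}:R[u,\xi]\to K[[\h]]$ be the $R$-linear map sending $u^a\xi^b$ to $u^{*a}*\xi^{*b}$. It commutes with $P_i$ and $G_{ij}$. The Weyl relations give
\begin{equation}\label{normal}
\mathcal{N}(A)*\mathcal{N}(B)=\mathcal{N}\Bigl(\sum_\alpha\tau^{|\alpha|}\,\partial_\xi^{[\alpha]}A\cdot\partial_u^\alpha B\Bigr).
\end{equation}
Put $\nu:=-(n+1)\gamma$. Then
\[
N_i(u_j)=\mathcal{N}(u_iu_j),\qquad N_i(\xi_j)=-\mathcal{N}\bigl(\delta_{ij}(w+\nu)+u_i\xi_j\bigr).
\]
So the derivation $\tau*N_i$ agrees with the commutator by $\mathcal{N}(u_i(w+\nu))$ on the generators, and hence on the image of $\mathcal{N}$. Computing this commutator by (\ref{normal}) and cancelling $\tau$, we obtain
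\[
N_i\circ\mathcal{N}=\mathcal{N}\circ\bigl(N_i-(\tau\mathcal{E}+\nu)\partial_{\xi_i}\bigr).
\]
With (\ref{cas}), this yields
\[
\Delta\circ\mathcal{N}=\mathcal{N}\circ\bigl(\mathcal{E}(\mathcal{E}+n)+(\tau\mathcal{E}+\nu)\dv\bigr).
\]

\smallskip
\emph{Two incompatible conditions.} For an integer $m\ge2$, put
\[
g_r:=\mathcal{N}(u_2^r\xi_2^r\xi_1^{m-2})\qquad(r=0,1,2).
\]
These elements are independent over $R$, because their reductions are independent over $K^p$. With $\lambda_j:=j(j+n)$, we have
\begin{align*}
\Delta g_2&=\lambda_m\,g_2+4\bigl((m-1)\tau+\nu\bigr)*g_1,\\
\Delta g_1&=\lambda_{m-1}\,g_1+\bigl((m-2)\tau+\nu\bigr)*g_0,\\
\Delta g_0&=\lambda_{m-2}\,g_0 .
\end{align*}
Since $\Delta^p=\Delta$, this $3\times3$ matrix is diagonalizable over the fraction field of $R$.

First choose $m$ with $2m\equiv1-n\pmod p$. Then $\lambda_m=\lambda_{m-1}$. Diagonalizability modulo $g_0$ forces $(m-1)\tau+\nu=0$, that is, $\nu=\frac{n+1}2\tau$.

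Next choose $m$ with $2m\equiv2-n\pmod p$. The two off-diagonal entries are now $2\tau$ and $-\tau/2$, so $g_2$ is a cyclic vector. A diagonalizable matrix with a cyclic vector has distinct eigenvalues. However, $\lambda_m=\lambda_{m-2}$. This is a contradiction.
\end{proof}

\subsection{Canonical constructions}

By a \textbf{canonical construction} in dimension $n$, we mean a rule which assigns, to each smooth $n$-dimensional variety with a Frobenius-projective structure, a strict quantization on its punctured cotangent bundle. The rule is required to be compatible with pull-back along \'etale morphisms preserving the structures.

\begin{cor}\label{canonical}
A canonical construction in dimension $n\ge1$ exists if and only if $n=1$. For $n=1$, the value of any canonical construction at $(X,\cS)$ is isomorphic to $\bigstar_X(\cS)$ by a unique equivariant isomorphism.
\end{cor}

\begin{proof}
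By Proposition \ref{constr} and Theorem \ref{dormant}, $\bigstar$ is a canonical construction in dimension one.

Consider any canonical construction, and apply it to $\mathbb{P}^n$ with its standard structure. The resulting $C_j$ are global sections of the equivariant coherent sheaf $\mathcal{H}om_{\cO^p}(\cO\otimes_{\cO^p}\cO,\cO)$, and they are fixed by $\mathrm{PGL}_{n+1}(k)$. As this group is smooth and $k$ is algebraically closed, they are killed by its Lie algebra. Pull back along a chart of an arbitrary Frobenius-projective structure. We see that $P_i$, $G_{ij}$ and $N_i$ are derivations of the assigned quantization.

For $n\ge2$, this contradicts Theorem \ref{nogo}. For $n=1$, strictness gives $\fs_D\subset\fs(*)$, where $D$ corresponds to $\cS$, and Theorem \ref{main} applies.
\end{proof}

\end{document}
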